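# Hilbert Irreducibility for almost all points of an abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\to A$ be a cover of an abelian variety over a number field $k$, with no unramified subcover. It is known that a Zariski-dense subgroup $\Omega\subset A(k)$ contains *one* coset of finite index above which the fibers are irreducible. We prove that *almost all* cosets have this property if the rank of $\Omega$ exceeds twice the dimension, in $A$ and in its quotients (Thm. 1). If this inequality holds on the simple factors, the exceptional points are rarer by a power of the height (Thms. 2, 3). This applies to the Mordell–Weil group of every abelian variety over every sufficiently large number field. The same bounds hold for the rational points of any ramified cover (Thm. 4).

## § 1. Introduction.

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $k$. A *cover* will be a finite surjective $k$-morphism $\pi:Y\to A$, with $Y$ normal and geometrically irreducible. We call $x\in A(k)$ *exceptional* if the scheme $\pi^{-1}(x)$ is not integral.

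For covers of affine space, Hilbert's Irreducibility Theorem has a quantitative form: the exceptional integer points have density zero, with a power saving [C]. Our aim is a result of this kind above $A$.

The existence of non-exceptional points is related to a problem of Serre [Se, §5.4]. Zannier [Z, Thm. 2] treated powers of an elliptic curve without CM. Under the condition (PB) recalled below, he showed that a dense cyclic subgroup contains a coset of finite index free of exceptional points. Corvaja, Demeio, Javanpeykar, Lombardo and Zannier [CDJLZ, Thms. 1.3, 1.4] extended this to all abelian varieties and all dense subgroups; see [FJ] for a survey. These theorems give a positive proportion of good points, but they allow most points to be exceptional.

For tori, density one was obtained in [BGM] for the groups $a_1^{\mathbb Z}\times\dots\times a_n^{\mathbb Z}$, using the Generalized Riemann Hypothesis. I know of no earlier density-one theorem over number fields for general covers of a simple abelian variety of dimension $>1$.

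We sieve with places $v$ of $k$, whose residue fields $\mathbb F_v$ have $q_v$ elements. There are two stages.

*(A) The Frobenius classes of the cover are equidistributed on subgroups of $A(\mathbb F_v)$ with many more than $q_v^{g/2}$ elements, provided the same size condition holds in certain quotients of $A$.*

*(B) For most $v$ the reduction of $\Omega$ is that large, and the reductions at different places are nearly independent.*

Stage (A) rests on generic vanishing [KW], [S]; its use for character sums is developed in [FFK]. For (B), the usual height argument [M] gives about $q_v^{r/(r+2)}$ elements for a group of rank $r$, which never suffices when $g\ge2$. We use instead an interpolation determinant and a zero estimate. This is a form of Gallagher's larger sieve [G], in the spirit of [HV] and [W].

**Definition** ([Z]). A cover satisfies (PB) if its pull-back by $[m]:A\to A$ is geometrically irreducible for every $m\ge1$.

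This is equivalent to having no nontrivial unramified subcover over $\bar k$, and it cannot be omitted from irreducibility statements [Z, §1 and Prop. 2.1].

Abelian subvarieties, quotients and simplicity are always understood over $\bar k$. Fix a Néron–Tate height $\hat h$ attached to a symmetric ample line bundle. Let $\Omega\subset A(k)$ be a subgroup of rank $r$. It has $\asymp T^{r/2}$ points with $\hat h\le T$, and we write $E(T)$ for the number of exceptional ones. Consider the condition

**(R)** *the image of $\Omega$ in every nonzero quotient $A'$ of $A$ has rank $>2\dim A'$.*

It implies that $\Omega$ is Zariski-dense.

**Theorem 1.** *Let $\pi$ satisfy (PB) and let $\Omega$ satisfy (R). For every $\varepsilon>0$ there is a subgroup $\Omega_0$ of finite index in $\Omega$ such that at most $\varepsilon[\Omega:\Omega_0]$ of its cosets contain an exceptional point. In particular $E(T)=o(T^{r/2})$.*

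**Theorem 2.** *Let $\pi$ satisfy (PB). Suppose that $A$ is a sum of simple abelian subvarieties $B_i$ with $\operatorname{rank}(\Omega\cap B_i)>2\dim B_i$. Then*
$$E(T)\ll T^{\frac r2-\eta},\qquad \eta=(9g)^{-4}.$$

The hypothesis of Theorem 2 is equivalent to (R) if $A$ is simple, or if $\Omega=A(k)$ and all endomorphisms of $A$ are defined over $k$. For larger ranks we can save much more.

**Theorem 3.** *Let $\pi$ satisfy (PB), and let $A$ be simple of dimension $g\ge2$. Then*
$$E(T)\ll T^{\frac{g}{g+1}\left(\frac r2+2\right)}.$$

This is nontrivial for $r>4g$. The ratio $g/(g+1)$ is the one given by the square sieve and its extensions for suitably nonsingular covers of affine $g$-space [HB], [BP].

**Theorem 4.** *Theorems 1, 2, 3 hold for every ramified cover, without (PB), if "exceptional" is taken to mean "lying in $\pi(Y(k))$".*

A nonzero abelian variety has infinite rank over $\overline{\mathbb Q}$ [FrJ]. Applying this to the simple factors of $A$, we obtain:

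**Corollary.** *For every $A$ there is a number field $k_0$ such that, for every number field $k\supset k_0$ and every ramified cover $\pi:Y\to A$ over $k$,*
$$\#\{y\in Y(k):\hat h(\pi(y))\le T\}\ \ll\ T^{-\eta}\,\#\{x\in A(k):\hat h(x)\le T\}.$$
*If $\pi$ satisfies (PB), the number of exceptional points of $A(k)$ obeys the same bound.*

In §2 we reduce to Galois covers and carry out stage (A). In §3 we bound the reductions of $\Omega$ from below and prove Theorem 1. Theorems 2 and 3 are proved in §§4 and 5. Theorem 4 is proved together with them.

**Further remarks and examples.** Let $Y$ be a double cover of a simple abelian surface, branched along a smooth ample curve. Its Albanese variety is $A$, so Faltings' theorem [F] does not bound $Y(k)$. Theorem 4 gives a power saving as soon as $A(k)$ has rank at least $5$.

In the setting $A=E^n$ of [Z], take $2n+1$ points whose coordinates are all linearly independent in $E(k)$. They generate a group satisfying (R). It meets every proper abelian subvariety trivially, so one cannot argue by fibering $A$ in elliptic curves.

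One would like Theorem 1 for every Zariski-dense $\Omega$, as predicted by the Bombieri–Lang conjecture. I have not been able to prove this. In particular, nothing here improves on [Z] and [CDJLZ] for cyclic groups. The obstacle is stage (B): for simple $A$, our proof of Theorem 1 works whenever the reduction of $\Omega$ has order $\lambda_vq_v^{g/2}$ with $\lambda_v$ unbounded.

No Riemann hypothesis for number fields is used. Implied constants may depend on $k,A,\pi,\Omega,\hat h$.

## § 2. The condition (PB) and character sums.

We fix an embedding $\bar k\subset\mathbb C$. Condition (PB) makes sense also for a finite étale cover of a dense open subset of $A$. The first reduction follows [Z, §3].

**Proposition 2.1.** *Let $\pi$ be a cover, étale above a dense affine open set $U_0$. There are an integer $n\ge1$ and a Galois étale cover $V\to U:=[n]^{-1}U_0$, satisfying (PB), with the following property. Let $K$ be a sufficiently large number field, and let $x\in U(K)$ have $K$-irreducible fiber in $V$. Then $\pi^{-1}(nx)$ is $K$-irreducible if $\pi$ satisfies (PB), and has no $K$-point if $\pi$ is ramified. Moreover, $(n,V)$ may be replaced by $(nn',[n']^*V)$ for any $n'\ge1$.*

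*Proof.* Let $V_0\to U_0$ be a Galois closure of $\pi$ over $\bar k$. Choose $n$ so that $[n]^*V_0$ has as many components as possible, and let $V$ be one of them. Then $V$ is Galois over $U$. By maximality it satisfies (PB), and any multiple of $n$ serves as well.

Let $K$ be a field of definition for $V$, its automorphisms over $U$, and its $U$-morphisms to $[n]^*Y$. If the fiber of $V$ at $x$ is irreducible, the Galois orbits on $\pi^{-1}(nx)$ correspond to the geometric components of $[n]^*Y$. Under (PB) there is only one. A component of degree $1$ would make $[n]$ factor through $\pi$, which is impossible if $\pi$ is ramified. ∎

Let $\Gamma$ be the group of $V\to U$. For an irreducible character $\tau$ of $\Gamma$, let $\mathcal F_\tau$ be the corresponding local system on $U$, extended by zero to $A$. Since $U$ is affine, $\mathcal F_\tau[g]$ is perverse. For a character $\chi$ of $\pi_1(A(\mathbb C))$, let $L_\chi$ be the associated local system. We use the following result of Schnell [S, §7], which sharpens [KW, Thm. 1.1].

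**Theorem [S].** *Let $\mathcal K$ be a perverse sheaf on a complex abelian variety $A$, and let $i\ge1$. The set of $\chi$ with $H^i(A,\mathcal K\otimes L_\chi)\ne0$ is a finite union of sets $\{\chi:\chi|_{\pi_1(C)}=\chi_0\}$, where $C$ is an abelian subvariety. Each has codimension at least $2i$; that is, $\dim C\ge i$.*

Apply this to all the $\mathcal F_\tau[g]$. Let $n'$ be a common multiple of the orders of those $\chi_0$ which have finite order. By the projection formula,
$$H^*(A,[n']^*\mathcal F_\tau\otimes L_\chi)=\bigoplus_{\chi_1^{n'}=\chi}H^*(A,\mathcal F_\tau\otimes L_{\chi_1}).$$
After replacing $(n,V)$ by $(nn',[n']^*V)$, we therefore have a finite set $\mathcal C\ni0$ of abelian subvarieties with this property:

**(2.1)** *If $\chi$ has finite order, $i\ge1$ and $H^{g+i}(A,\mathcal F_\tau\otimes L_\chi)\ne0$, then $\chi$ is trivial on $\pi_1(C)$ for some $C\in\mathcal C$ with $\dim C\ge i$.*

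Now replace $\Omega$ by $[n]^{-1}\Omega$. This changes neither $r$ nor our hypotheses on ranks. Replace $k$ by a field $K$ as in Proposition 2.1, over which the points of this group and all abelian subvarieties are defined.

Call $x\in\Omega$ *bad* if $x\notin U$ or if its fiber in $V$ is reducible. If a point of the original group is exceptional, in either sense, then all its preimages under $[n]$ are bad. Moreover $[n]$ multiplies $\hat h$ by $n^2$ and maps cosets of finite index onto cosets of finite index. Hence, for all four theorems, **it suffices to prove the conclusions of Theorems 1, 2, 3 for bad points.**

We spread the data out over a ring of $S$-integers $\mathcal O$, so that $A$ becomes an abelian scheme and $V\to U$ remains finite étale. From now on a *place* is a finite place outside $S$, and $S$ may be enlarged finitely many times. Define on $A(\mathbb F_v)$
$$F_{v,\tau}(x)=\tau(\mathrm{Frob}_x)\ \text{ if }x\in U(\mathbb F_v),\qquad F_{v,\tau}(x)=0\ \text{ otherwise}.$$
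Write $F_{v,\tau}=\sum_\chi\widehat F_{v,\tau}(\chi)\chi$, where $\chi$ runs over the characters of $A(\mathbb F_v)$. Put $g_C=\dim A/C$.

**Proposition 2.2.** *Let $\tau\ne1$. Then $\widehat F_{v,\tau}(1)\ll q_v^{-1/2}$. For each $\chi\ne1$ there is $C\in\mathcal C$, $C\ne A$, such that $\chi$ comes from a character of $(A/C)(\mathbb F_v)$ and*
$$\widehat F_{v,\tau}(\chi)\ll q_v^{-g_C/2}.$$
*The constants do not depend on $v$ or $\chi$.*

*Proof.* View $\mathcal F_\tau$ as an $\ell$-adic sheaf on the abelian scheme, with $\ell$ invertible in $\mathcal O$. After enlarging $S$, it is locally acyclic over $\mathcal O$. This follows from generic local acyclicity [D1, Thm. 2.13], applied to the extension by zero of the direct image of $\mathbb Z/\ell$ from $V$.

The Lang isogeny gives a rank one local system of finite order on $A_{\mathbb F_v}$ with trace function $\bar\chi$. By properness, it extends to the abelian scheme over the strict henselization of $\mathcal O$ at $v$. On the complex fiber it becomes $L_{\tilde\chi}$, for some $\tilde\chi$ of finite order.

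Its tensor product with $\mathcal F_\tau$ is étale-locally isomorphic to $\mathcal F_\tau$, and so is locally acyclic. The cohomology of this tensor product on $A_{\overline{\mathbb F}_v}$ is therefore isomorphic to $H^*(A(\mathbb C),\mathcal F_\tau\otimes L_{\tilde\chi})$. The dimension of the latter is bounded independently of $\tilde\chi$, as one sees from a triangulation of the pair $(A,A\setminus U)$.

Let $i\ge0$ be minimal such that this cohomology vanishes above degree $g+i$. The trace formula and Deligne's bound on weights [D2, Thm. 3.3.1] give
$$\widehat F_{v,\tau}(\chi)\ll q_v^{-g}\,q_v^{(g+i)/2}=q_v^{-(g-i)/2}.$$
If $\chi=1$, then $i<g$, because $V$ is geometrically connected and $\tau\neq1$. This gives the first assertion.

Let $\chi\ne1$. If $i=0$, take $C=0$. Otherwise take $C$ as in (2.1) for $\tilde\chi$, so that $g-i\ge g_C$. The specialization map on the fundamental group of $C$ is surjective, so our local system is geometrically trivial on $C_{\mathbb F_v}$. Hence $\chi$ is constant, and thus trivial, on $C(\mathbb F_v)$. In particular $C\ne A$. Finally, $A(\mathbb F_v)/C(\mathbb F_v)=(A/C)(\mathbb F_v)$ by Lang's theorem. ∎

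For a subgroup $\Lambda\subset\Omega$ we write $\Lambda_v$ for its reduction at $v$, and
$$\Lambda(N)=\{x\in\Lambda:\hat h(x)\le N^2\}.$$
Let $\Theta_v$ be the kernel of $\Omega\to\Omega_v$. Let $X_{v,C}$ be the group of characters of $\Omega$ which factor through its image in $(A/C)(\mathbb F_v)$, and put $X_v=X_{v,0}$. The order of $X_{v,C}$ is the order of that image. If a function $f$ on $\Omega$ is periodic under a subgroup of finite index, $\mathbf Ef$ denotes its mean value.

As a function on $\Omega$, we have $F_{v,\tau}=\sum_\psi c_{v,\tau}(\psi)\psi$, with $c_{v,\tau}$ supported on $X_v$. Here $c_{v,\tau}(\psi)$ is the sum of $\widehat F_{v,\tau}(\chi)$ over the $\chi$ inducing $\psi$. Each $\psi\in X_{v,C}$ is induced by $O(q_v^{g_C}/|X_{v,C}|)$ characters of $(A/C)(\mathbb F_v)$. Therefore, for $\tau\ne1$,
$$|c_{v,\tau}(\psi)|\ll q_v^{-1/2}\,\mathbf 1_{\psi=1}+\sum_{C\in\mathcal C,\ C\ne A}\frac{q_v^{g_C/2}}{|X_{v,C}|}\,\mathbf 1_{\psi\in X_{v,C}}.\tag{2.2}$$

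We detect bad points by a second moment, as in the square sieve [HB]. Let $Z_v(x)$ be $1$ if $x$ reduces outside $U$ at $v$, and $0$ otherwise. For a set $\mathcal P$ of $P$ places, put
$$W(x)=\frac1P\sum_{v\in\mathcal P}Z_v(x)+\sum_{\tau\ne1}\Big|\frac1P\sum_{v\in\mathcal P}F_{v,\tau}(x)\Big|^2.$$

**Lemma 2.3.** *If $x$ is bad, then $W(x)\ge1/(4|\Gamma|)$.*

*Proof.* There is $\gamma\in\Gamma$ whose class is not the Frobenius class of the reduction of $x$ at any place. This is clear if $x\notin U$. Otherwise the Galois group of the fiber is a proper subgroup of $\Gamma$, and by Jordan's lemma it misses a conjugacy class.

By orthogonality, $\sum_\tau\overline{\tau(\gamma)}F_{v,\tau}(x)=0$ for all $v$. The term $\tau=1$ equals $1-Z_v(x)$. Average over $\mathcal P$ and apply Cauchy–Schwarz, using $\sum_\tau|\tau(\gamma)|^2\le|\Gamma|$. This gives $1\le W(x)+\sqrt{|\Gamma|W(x)}$, and the claim follows. ∎

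## § 3. A lower bound for reductions and proof of Theorem 1.

For a finite set $\Sigma\subset A(k)$, let $\Sigma[g]$ be the set of sums of $g$ elements of $\Sigma$.

**Proposition 3.1.** *There is a constant $c_1\ge1$ with the following property. Let $D\ge1$ be an integer and let $N\ge1$. Let $\Sigma\subset A(k)$ be a finite set containing $0$, on which $\hat h\le N^2$. Suppose that the image of $\Sigma$ in every nonzero quotient $A/C$ has at least $c_1D^{g_C}$ elements. Then*
$$\sum_v\log q_v\ll DN^2,$$
*where the sum is over the places at which $\Sigma[g]$ has at most $D^g$ distinct reductions.*

*Proof.* Fix a projectively normal embedding of $A$, and enlarge $S$ so that it extends over $\mathcal O$. The forms of degree $D$ cut out on $A$ a space of dimension $J=h_0D^g$, where $h_0\ge2$ is the dimension for $D=1$. Choose a basis of monomials $m_1,\dots,m_J$.

Philippon's zero estimate [P, Thm. 2.1] says the following. If a form of degree $D$ vanishes on $\Sigma[g]$ but not on $A$, then there is an abelian subvariety $C\ne A$ such that
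$$|(\Sigma+C)/C|\cdot\deg C\cdot D^{\dim C}\le cD^g,$$
with $c$ depending only on the embedding. Taking $c_1>c$ excludes this. So there are $x_1,\dots,x_J\in\Sigma[g]$ with
$$\Delta=\det(m_a(x_b))\ne0,$$
where we have chosen projective coordinates in $k$ for each $x_b$.

Let $v$ be a place as in the statement. Scale the coordinates of each $x_b$ to have $v$-adic norm $1$. Points with the same reduction then give proportional columns modulo $v$. The matrix has rank at most $D^g\le J/2$ modulo $v$, so its determinant has order at least $J/2$ at $v$.

Use the trivial bound at all other absolute values of $k$. With $h$ the Weil height, the product formula for $\Delta$ gives
$$\frac J2\sum_v\log q_v\le[k:\mathbb Q]\Big(D\sum_bh(x_b)+\log J!\Big)\ll JDN^2,$$
since $h(x_b)\ll N^2$ and $\log J\ll D$. ∎

**Corollary 3.2.** *If $\Omega$ satisfies (R), there is $\theta>0$ such that only $O(Q^{1-\theta})$ places have $|\Omega_v|\le Q^{g/2+\theta}$, for $Q\ge1$.*

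*Proof.* Put $\mu=2+1/g$. The image of $\Omega$ in a nonzero quotient $A/C$ has rank at least $2g_C+1\ge\mu g_C$. Take independent $\omega_1,\dots,\omega_r\in\Omega$ and put
$$\Sigma=\Big\{\sum n_i\omega_i:0\le n_i<L\Big\},\qquad L=\lceil(c_1D)^{1/\mu}\rceil.$$
At least $\mu g_C$ of the $\omega_i$ stay independent modulo $C$. So the image of $\Sigma$ in $A/C$ has at least $L^{\mu g_C}\ge c_1D^{g_C}$ elements.

By Proposition 3.1, only $O(D^{1+2/\mu})$ places have $|\Omega_v|\le D^g$. As $1+2/\mu<2$, it suffices to take $D=\lceil Q^{1/2+\theta}\rceil$ with $\theta$ small. ∎

We also have to control the first term of $W$.

**Lemma 3.3.** *If $\Omega$ is Zariski-dense, then for every set $\mathcal P$ of $P$ places*
$$\frac1P\sum_{v\in\mathcal P}\mathbf EZ_v\ll P^{-1/(3g+3)}.$$

*Proof.* Put $m=g+1$. Let $\mathcal Z$ be the image, over $\mathcal O$, of the proper map
$$A\times(A\setminus U)^m\to A^m,\qquad(z,z_1,\dots,z_m)\mapsto(z_1-z,\dots,z_m-z).$$
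Its generic fiber has dimension at most $g+m(g-1)<mg$.

By Faltings' theorem [F], the points of $\Omega^m$ on a closed subvariety form finitely many cosets of subgroups. For $\mathcal Z$ these have infinite index, because $\Omega^m$ is dense. So only a proportion $O(1/N)$ of $\Omega(N)^m$ lies in $\mathcal Z$. Any other point of $\Omega(N)^m$ reduces into $\mathcal Z$ at $O(N^2)$ places, by the product formula applied to an equation of $\mathcal Z$ which it does not satisfy.

Choose $z\in\Omega_v$ and $a_1,\dots,a_m\in\Omega(N)$ independently and uniformly. By Jensen's inequality in $z$,
$$(\mathbf EZ_v)^m\le\Pr\big(z+a_i\notin U(\mathbb F_v)\text{ for all }i\big)\le\Pr\big((a_i)\text{ reduces into }\mathcal Z\text{ at }v\big).$$
The average of the right side over $\mathcal P$ is $O(1/N+N^2/P)$. Take $N=P^{1/3}$ and apply Jensen's inequality again. ∎

*Proof of Theorem 1.* Condition (R) passes to quotients. Apply Corollary 3.2 to $A/C$ for each $C\in\mathcal C$, $C\ne A$, and apply Lemma 3.3 to the $\asymp Q/\log Q$ places with $Q\le q_v\le2Q$. By (2.2), there are places $v$ at which $\mathbf EZ_v$ and $\max_{\tau\ne1,\,\psi}|c_{v,\tau}(\psi)|$ are both as small as we wish.

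Given $P$, we may thus choose distinct places $v_1,\dots,v_P$ successively, so that $\mathbf EZ_{v_b}\le1/P$ and
$$|c_{v_b,\tau}(\psi)|\le\frac1{P\,|X_{v_a}|}\qquad\text{for all }a<b,\ \tau\ne1\text{ and }\psi.$$
By Parseval's identity, $|\mathbf E(F_{v_a,\tau}\overline{F_{v_b,\tau}})|\le\tau(1)/P$ for $a\ne b$. Hence $\mathbf EW\ll1/P$.

The function $W$ is constant on the cosets of $\Omega_0=\bigcap_a\Theta_{v_a}$. By Lemma 2.3, the proportion of cosets containing a bad point is $O(1/P)$. ∎

## § 4. Proof of the power saving in Theorem 2.

The places just used grow very quickly. For a power saving we need many places of the same size, and then the groups $X_v$ might overlap heavily. We shall show that few characters are shared by many of them.

In the next two statements $A$ is simple. They involve no cover, and will be applied to the $B_i$.

**Lemma 4.1.** *Let $A$ be simple and $r\ge1$. Let $\Lambda\subset\Omega$ have finite index $I$, and let $M\ge1$. The number of places with $|\Lambda_v|\le M$ is $O(M^{1/g}(MI)^{2/r})$, uniformly in $\Lambda$ and $M$.*

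*Proof.* By the box principle, $|\Lambda(N)|\ge|\Omega(N/2)|/I\gg N^r/I$. Put $D=\lceil M^{1/g}\rceil$. Then $|\Lambda(N)|\ge c_1D^g$ for some $N\ll(MI)^{1/r}$. Apply Proposition 3.1 to $\Sigma=\Lambda(N)$; only $C=0$ has to be considered. ∎

Put
$$\epsilon=\frac1{16g+8},\qquad t=\frac g\epsilon+2,\qquad \nu(g)=\frac{\epsilon}{t+3}.$$
The function $\nu(g)$ is decreasing, and $\nu(g)\ge1/(696g^3)$.

**Proposition 4.2.** *Let $A$ be simple and $r>2g$. Let $0<\nu\le\nu(g)$, let $Q$ be large and put $\delta=Q^{-\nu}$. Let $M\ge Q^{g/2}$, and let $\mathcal P$ be a set of $P\ge\delta Q$ places with*
$$Q\le q_v\le2Q,\qquad M\le|\Omega_v|\le2M.$$
*Let $\Xi$ be the set of characters of $\Omega$ which lie in $X_v$ for more than $\delta P$ places of $\mathcal P$. Then*
$$|\Xi|\le\delta M^2Q^{-g}.$$

*Proof.* Suppose not. We look for a large group of characters which is almost contained in many $X_v$.

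Let $\Xi'\subset\Xi$ be nonempty. Then $\sum_{v\in\mathcal P}|\Xi'\cap X_v|>\delta P|\Xi'|$. So at least $\delta P/2$ places of $\mathcal P$ satisfy
$$|\Xi'\cap X_v|\ge\tfrac\delta2|\Xi'|.\tag{4.1}$$

Start with $\Xi'=\Xi$ and with $X$ the group of all characters of $\Omega$. If some $v$ satisfying (4.1) has $[X:X\cap X_v]>Q^\epsilon$, replace $X$ and $\Xi'$ by their intersections with $X_v$, and repeat. After the first step $|X|\ll Q^g$, and each later step divides $|X|$ by more than $Q^\epsilon$. So the process stops after at most $t$ steps.

At the end $X\supset\Xi'$, whence
$$I:=|X|\ge(\delta/2)^t|\Xi|\gg\delta^{t+1}M^2Q^{-g}.$$
Moreover $[X:X\cap X_v]\le Q^\epsilon$ for at least $\delta P/2$ places.

Let $\Lambda\subset\Omega$ be the annihilator of $X$. It has index $I$. At each of those places,
$$|\Lambda_v|=[X_v:X\cap X_v]\le M':=\frac{2MQ^\epsilon}I\ll\frac{\delta^{-t-1}Q^{g+\epsilon}}M.$$
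Lemma 4.1 now gives
$$\delta^2Q\le\delta P\ll M'^{\,1/g}(M'I)^{2/r}\ll\delta^{-t-1}Q^{1+2\epsilon}M^{2/r-1/g}.$$
Since $r\ge2g+1$ and $M\ge Q^{g/2}$, we have $M^{2/r-1/g}\le Q^{g/r-1/2}\le Q^{-4\epsilon}$. Hence
$$1\ll\delta^{-t-3}Q^{-2\epsilon}\le Q^{-\epsilon},$$
which is false for large $Q$. ∎

*Proof of Theorem 2.* We may assume that there are at most $g$ subvarieties $B_i$. Put $g_i=\dim B_i$ and $\Omega_i=\Omega\cap B_i$. Let $Q$ be large and put $\delta=Q^{-\nu(g)}$.

Apply Corollary 3.2 to each $\Omega_i\subset B_i$, and sort the places by the sizes of the reductions. We find numbers $M_i\ge Q^{g_i/2}$ and a set $\mathcal P$ of $P\gg Q/(\log Q)^{g+1}$ places with
$$Q\le q_v\le2Q,\qquad M_i\le|(\Omega_i)_v|\le2M_i\quad\text{for all }i.$$

Let $\Xi$ be the set of characters of $\Omega$ lying in $X_v$ for more than $\delta P$ places of $\mathcal P$. Their restrictions to $\Omega_i$ lie in the analogous set $\Xi_i$ for $\Omega_i$. By Proposition 4.2, $|\Xi_i|\le\delta M_i^2Q^{-g_i}$.

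Fix $v\in\mathcal P$ and $C\in\mathcal C$, $C\ne A$. Choose a nonempty set $\mathcal I$ of indices such that $\prod_{i\in\mathcal I}B_i\to A/C$ is an isogeny, and put $M_{\mathcal I}=\prod_{i\in\mathcal I}M_i$. The image of $\prod_{i\in\mathcal I}\Omega_i$ in $(A/C)(\mathbb F_v)$ has $\gg M_{\mathcal I}$ elements. Thus $|X_{v,C}|\gg M_{\mathcal I}$, and only $O(|X_{v,C}|/M_{\mathcal I})$ elements of $X_{v,C}$ have given restrictions to these $\Omega_i$. Therefore
$$|\Xi\cap X_{v,C}|\ll\frac{|X_{v,C}|}{M_{\mathcal I}}\prod_{i\in\mathcal I}|\Xi_i|\ll\delta\,|X_{v,C}|^2\,Q^{-g_C}.$$
By (2.2) we get $\sum_{\psi\in\Xi}|c_{v,\tau}(\psi)|^2\ll\delta$ for $\tau\ne1$.

We also have $\sum_\psi|c_{v,\tau}(\psi)|^2\le\tau(1)^2$. For $\psi\notin\Xi$, at most $\delta P$ of the numbers $c_{v,\tau}(\psi)$ are nonzero. So Parseval's identity and Cauchy–Schwarz give
$$\mathbf E\Big|\sum_{v\in\mathcal P}F_{v,\tau}\Big|^2\le\delta P\sum_v\sum_{\psi\notin\Xi}|c_{v,\tau}(\psi)|^2+P\sum_v\sum_{\psi\in\Xi}|c_{v,\tau}(\psi)|^2\ll\delta P^2.$$
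Together with Lemma 3.3, this yields $\mathbf EW\ll\delta$.

It remains to pass from $\mathbf E$ to the mean over $\Omega(N)$, where $N=T^{1/2}$. On expanding the squares, $W$ becomes a sum of $O(1)$ averages of bounded functions, each involving at most two places. Each such function is periodic modulo $e\Omega$, for some integer $e\ll Q^{2g}$. Tiling $\Omega$ by boxes of side $e$ shows that its mean over $\Omega(N)$ differs from its mean value by $O(e/N)$.

Take $Q=N^{1/(4g)}$. Then the mean of $W$ over $\Omega(N)$ is $O(\delta+N^{-1/2})=O(\delta)$. By Lemma 2.3, the number of bad points in $\Omega(N)$ is
$$O(\delta N^r)=O\big(T^{r/2-\nu(g)/(8g)}\big).$$
Finally $\nu(g)/(8g)\ge(9g)^{-4}$. ∎

## § 5. Theorem 3 and the case of large rank.

Now $A$ is simple. We shall use much larger places, for which $\Omega(N)$ need not be equidistributed modulo $\Theta_v\cap\Theta_w$. So we need a form of Lemma 4.1 for a fixed ball.

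**Lemma 5.1.** *There is $c_2>0$ with the following property. Let $\Lambda\subset\Omega$ be a subgroup, let $N\ge1$ and let $1\le M\le c_2|\Lambda(N)|$. Then, uniformly in these data,*
$$\sum_v\log q_v\ll M^{1/g}N^2,$$
*where the sum is over the places with $|\Lambda(N)|\le M\,|(\Lambda\cap\Theta_v)(N)|$.*

*Proof.* A ball of radius $(g+1)N$ in $\Omega\otimes\mathbb R$ is covered by $c=c(g,r)$ balls of radius $N/2$. Each of these contains at most $|\Lambda(N)|$ points of $\Lambda$. Hence $|\Lambda((g+1)N)|\le c|\Lambda(N)|$.

Every residue class at $v$ which meets $\Lambda(gN)$ contains at least $|(\Lambda\cap\Theta_v)(N)|$ points of $\Lambda((g+1)N)$. So at the places in question $\Lambda(gN)$ has at most $cM$ reductions. If $c_2$ is small, Proposition 3.1 applies with $\Sigma=\Lambda(N)$ and $D=\lceil(cM)^{1/g}\rceil$. ∎

*Proof of Theorem 3.* The bound is trivial for $r\le4g$, so let $r>4g$ and let $T$ be large. Put
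$$N=T^{1/2},\qquad Q=N^{(r+4)/(g+1)},\qquad\beta=\frac{Q^g}{N^r}=\frac{N^4}Q<1.$$

Apply Lemma 5.1 to $\Omega$, with radius $4N$ and with $M=(c_3Q/N^2)^g$ for a small constant $c_3>0$. We obtain a set $\mathcal P$ of $P\gg Q/\log Q$ places with $Q\le q_v\le2Q$ and $|\Theta_v(4N)|<|\Omega(4N)|/M$. Thus
$$\beta\,|\Theta_v(4N)|\ll N^{2g}\qquad(v\in\mathcal P).\tag{5.1}$$

Let $\mathbf E'$ denote the mean over $x=a-b$, where $a,b$ are independent and uniform in $\Omega(2N)$. Every point of $\Omega(N)$ receives weight $\gg N^{-r}$. Since $A$ is simple, $\Omega\setminus U$ is finite by [F]. By Lemma 2.3 it therefore suffices to prove
$$\mathbf E'(\mathbf 1_UW)\ll\beta,\tag{5.2}$$
because $\beta N^r=Q^g$ is the asserted bound.

By the product formula, a point of $U\cap\Omega(4N)$ reduces outside $U$ at a set of places with $\sum\log q_v\ll N^2$. So the first term of $W$ contributes $O(N^2/Q)$ to (5.2).

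Fix $\tau\ne1$ and put $f_v=F_{v,\tau}-\widehat F_{v,\tau}(1)$. By Proposition 2.2 and the simplicity of $A$, the subtracted constant is $O(Q^{-1/2})$, and all Fourier coefficients of $f_v$ are $O(Q^{-g/2})$. It remains to show that the average of $|\mathbf E'(f_v\overline{f_w})|$ over $v,w\in\mathcal P$ is $O(\beta)$.

Let $\chi,\chi'$ run over the characters of $A(\mathbb F_v)$ and $A(\mathbb F_w)$. The numbers $\mathbf E'(\chi\overline{\chi'})$ are nonnegative, because $x=a-b$. Their sum is
$$|A(\mathbb F_v)|\,|A(\mathbb F_w)|\,\Pr(a-b\in\Theta_v\cap\Theta_w).$$
As the $f_v$ are bounded, it follows that
$$|\mathbf E'(f_v\overline{f_w})|\ll\min\big(1,\ \beta\,|(\Theta_v\cap\Theta_w)(4N)|\big).\tag{5.3}$$
This holds also for $v=w$.

Fix $v$ and put
$$m_w=\frac{|\Theta_v(4N)|}{|(\Theta_v\cap\Theta_w)(4N)|}\ge1.$$
If $m_w>\frac12c_2|\Theta_v(4N)|$, then (5.3) is $O(\beta)$.

Group the other $w$ according to the power $M$ of $2$ with $M/2<m_w\le M$. By Lemma 5.1 with $\Lambda=\Theta_v$, each group makes up a proportion $O(M^{1/g}N^2/Q)$ of $\mathcal P$. For its members, (5.1) shows that (5.3) is $O(\min(1,N^{2g}/M))$. Since $g\ge2$, the average over $w$ is
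$$\ll\ \beta+\frac{N^2}Q\sum_{M=1,2,4,\dots}M^{1/g}\min\Big(1,\frac{N^{2g}}M\Big)\ \ll\ \beta+\frac{N^4}Q=2\beta.$$
This proves (5.2). ∎

We have now proved the three estimates for bad points. By the reduction in §2, Theorem 4 follows as well.

## References

[BGM] L. Bary-Soroker, D. Garzoni, V. Matei, *On the irreducibility of $f(2^n,3^m,X)$ and other such polynomials*, arXiv:2405.04058.

[BP] D. Bonolis, L. B. Pierce, *Application of a polynomial sieve: beyond separation of variables*, Algebra Number Theory **18** (2024).

[C] S. D. Cohen, *The distribution of Galois groups and Hilbert's irreducibility theorem*, Proc. London Math. Soc. **43** (1981).

[CDJLZ] P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo, U. Zannier, *On the distribution of rational points on ramified covers of abelian varieties*, Compositio Math. **158** (2022); arXiv:2011.12840.

[D1] P. Deligne, *Théorèmes de finitude en cohomologie $\ell$-adique*, in SGA 4½, Lecture Notes in Math. **569**, Springer, 1977.

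[D2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS **52** (1980).

[F] G. Faltings, *The general case of S. Lang's conjecture*, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.

[FJ] A. Fehm, A. Javanpeykar, *Hilbert properties of varieties*, arXiv:2511.18431.

[FFK] A. Forey, J. Fresán, E. Kowalski, *Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution*, arXiv:2109.11961.

[FrJ] G. Frey, M. Jarden, *Approximation theory and the rank of abelian varieties over large algebraic fields*, Proc. London Math. Soc. **28** (1974).

[G] P. X. Gallagher, *A larger sieve*, Acta Arith. **18** (1971).

[HB] D. R. Heath-Brown, *The square sieve and consecutive square-free numbers*, Math. Ann. **266** (1984).

[HV] H. A. Helfgott, A. Venkatesh, *How small must ill-distributed sets be?*, in Analytic Number Theory, Cambridge Univ. Press, 2009.

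[KW] T. Krämer, R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, J. Algebraic Geom. **24** (2015); arXiv:1111.4947.

[M] C. R. Matthews, *Counting points modulo $p$ for some finitely generated subgroups of algebraic groups*, Bull. London Math. Soc. **14** (1982).

[P] P. Philippon, *Lemmes de zéros dans les groupes algébriques commutatifs*, Bull. Soc. Math. France **114** (1986); errata and addenda, **115** (1987).

[S] C. Schnell, *Holonomic D-modules on abelian varieties*, Publ. Math. IHÉS **121** (2015).

[Se] J-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

[W] M. N. Walsh, *The inverse sieve problem in high dimensions*, Duke Math. J. **161** (2012).

[Z] U. Zannier, *Hilbert irreducibility above algebraic groups*, Duke Math. J. **153** (2010); arXiv:1001.3079.
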